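# Ground-State Order in the Two-Dimensional Quantum Ising Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on ground-state spin-glass correlations for the nearest-neighbor Gaussian Ising spin glass on the square lattice in a transverse field $\Gamma$. The averaged squared correlation at distance $r$ differs from unity by at most $C(\Gamma^{1/10}+\Gamma^{1/4}\ln r)$, for every system size. Order therefore persists at least to distances $\exp(c\,\Gamma^{-1/4})$. With arbitrarily weak super-Ohmic damping of the bonds, of exponent $1<s<2$, the order is truly long-ranged at small $\Gamma$ and the Edwards–Anderson parameter is close to one. We do not settle whether the undamped model is ordered at infinite distance.

---

The zero-temperature transition of the two-dimensional Ising spin glass in a transverse field is known mainly from simulations. Rieger and Young [1] estimated $z\simeq1.5$ and $\nu\simeq1$ and found divergent linear and non-linear susceptibilities. Guo, Bhatt and Huse [2] treated three dimensions. Later work found Griffiths singularities [3], placed the Gaussian transition at $\Gamma_c=1.98(7)$ [4], and indicated that the smallest gap closes faster than any power of the size [5].

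This picture requires an ordered phase at small $\Gamma$, which is not obvious. Large domain walls in the classical model are believed to cost an energy that *decreases* with their size [6], so that any positive temperature destroys the order. Droplet theory [7] suggests that quantum fluctuations are less destructive, because large droplets tunnel slowly. Rigorous results establish the absence of order at large $\Gamma$ [8] and the presence of order in the infinite-range model [9]. Quantum Peierls arguments [10] rely on a wall energy proportional to its length, which is missing here. We know of no published result that controls the order on the square lattice at $\Gamma>0$ beyond the distances, powers of $1/\Gamma$, reached by adding single-bond estimates.

Here we give a Peierls argument that needs neither a surface tension nor any information about the classical ground state. It reaches exponentially large distances in the model of Ref. [1], and infinite distance when weak damping is added.

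We work on an $L\times L$ periodic lattice, $L\ge3$, and write $b_e=\sigma_i^z\sigma_j^z$ for the bond $e=\langle ij\rangle$. The Hamiltonian is

$$
H=-\sum_eJ_eb_e-\Gamma\sum_i\sigma_i^x+\sum_{e,\mu}\left[\frac{p_{e\mu}^2}{2m_\mu}+\frac{m_\mu\omega_\mu^2}{2}(x_{e\mu}-b_e)^2\right],\tag{1}
$$

where the $J_e$ are independent standard Gaussians and $0<\Gamma\le1$. Each bond carries an arbitrary finite set of oscillators, which modulate its exchange and preserve the spin-flip symmetry. *The set may be empty*, and then (1) is exactly the model of Ref. [1]. The ground state $\psi$ is unique and positive, with energy $E_0$. Ground-state averages are written $\langle\cdots\rangle$ and disorder averages $[\cdots]_{\rm av}$. The letters $C$ and $c$ stand for positive absolute constants that may change from line to line.

The oscillators enter our bound only through the mass that can follow a bond on the time scale $t$. We set

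$$
M(t)=\sum_{\mu:\ \omega_\mu\ge1/t}m_\mu,\qquad \gamma(t)=\min\{\Gamma,\,1/M(t)\}.\tag{2}
$$

Our main result is that, for every $L$, every $r\ge2$ and all sites $i,j$ at lattice distance at most $r$,

$$
1-\big[\langle\sigma_i^z\sigma_j^z\rangle^2\big]_{\rm av}\le C\Delta,\qquad
\Delta=\Gamma^{1/10}+\sum_{\substack{t=1,2,4,\dots\\ t\le r^2}}\gamma(t)^{1/4}.\tag{3}
$$

Without oscillators $\gamma=\Gamma$, and hence

$$
\big[\langle\sigma_i^z\sigma_j^z\rangle^2\big]_{\rm av}\ge1-C\left(\Gamma^{1/10}+\Gamma^{1/4}\ln r\right).\tag{4}
$$

For small $\Gamma$ the correlation thus exceeds $1/2$ out to $r=\exp(c\,\Gamma^{-1/4})$.

A bath with spectral density proportional to $\alpha\omega^s$, $s<2$, has $M(t)$ of order $\alpha t^{2-s}$ [11]. Fix $1<s<2$ and $0<\alpha\le1$, and take any discretization with $M(t)\ge\alpha t^{2-s}$ for $t=1,2,4,\dots$ up to $L^2$. An example is $\omega_\mu=2^{-\mu}$, $m_\mu=\alpha2^{\mu(2-s)}$, with $0\le\mu\le2\log_2L$. The terms in (3) then decrease geometrically once $\alpha t^{2-s}>1/\Gamma$. All distances are at most $L$, so for *all* $L$ and *all* pairs of sites

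$$
\big[\langle\sigma_i^z\sigma_j^z\rangle^2\big]_{\rm av}\ge1-C_s\left(\Gamma^{1/10}+\Gamma^{1/4}\ln\frac2\alpha\right),\tag{5}
$$

where $C_s$ depends only on $s$. This is long-range spin-glass order whenever $\Gamma$ is below an $s$-dependent multiple of $\ln^{-4}(2/\alpha)$. Such a bath is too weak to freeze an individual bond [12].

To prove (3) we use the imaginary-time path integral, which defines a stationary Markov process $\sigma_i(\tau)=\pm1$, $x_{e\mu}(\tau)$. The brackets $\langle\cdots\rangle$ also denote its path average, and ${\rm Prob}$ refers to paths and couplings together. Regarding $b=(b_e)$ as a vector, we define averages over two consecutive time windows, and their difference:

$$
B(t)=\frac1t\int_0^tb(\tau)\,d\tau,\qquad B'(t)=\frac1t\int_t^{2t}b(\tau)\,d\tau,\qquad Y(t)=B(t)-B'(t).\tag{6}
$$

Norms are Euclidean, and $|\cdot|_S$ is the norm restricted to a set $S$ of bonds. The idea is to show that $b(0)$ stays close to $\langle b\rangle$ along every long curve, by passing from one to the other through the averages $B(t)$. We need four elementary estimates.

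First, the Feynman–Kac formula expresses $\langle\exp\int V\,d\tau\rangle$ as a matrix element of the propagator of $H-E_0-V$. Bounding the propagator by its norm in each window gives

$$
\big\langle e^{\,t\,(h\cdot B+h'\cdot B')}\big\rangle\le e^{\,t\,[\Phi(J+h)+\Phi(J+h')-2\Phi(J)]}\tag{7}
$$

for all vectors $h,h'$. Here $\Phi=-E_0$, which is a convex function of $J$.

Second, let $\mathcal N$ count the flips of the spins in a set $U$ during a time $t$. Weighting each flip by $\theta\ge1$ replaces $\Gamma$ by $\theta\Gamma$ on $U$, which lowers the ground-state energy by at most $(\theta-1)\Gamma|U|$. Hence

$$
\langle\theta^{\mathcal N}\rangle\le e^{(\theta-1)\Gamma t|U|},\qquad\langle\mathcal N\rangle\le\Gamma t|U|.\tag{8}
$$

Third, the connected autocorrelation function of $b_e$ is non-negative, and its integral over all times is $\chi_e=\partial\langle b_e\rangle/\partial J_e$. Gaussian integration by parts, used in a similar way in Ref. [9], gives $[\chi_e]_{\rm av}=[J_e\langle b_e\rangle]_{\rm av}\le1$. Therefore

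$$
\big[\langle(B_e(t)-\langle b_e\rangle)^2\rangle\big]_{\rm av}\le1/t.\tag{9}
$$

Fourth, the bonds cannot move quickly in any prescribed direction. For every $J$ and every vector $a$,

$$
\langle e^{a\cdot Y(t)}\rangle\le e^{v|a|^2},\qquad v=64\,(1+t\gamma(t)).\tag{10}
$$

We derive this by a similarity transformation of Combes–Thomas type [13]. Let $f(\tau)$ rise linearly from 0 to 1 on $[0,t]$ and return linearly to 0 on $[t,2t]$, and let $O$ be a diagonal operator. If $\dot\phi=-(H-E_0-\dot fO)\phi$, then $e^{-fO}\phi$ evolves with $e^{-fO}(H-E_0)e^{fO}$. If the Hermitian part of this operator is at least $-\lambda$, it follows that

$$
\Big\langle\exp\int_0^{2t}\dot f(\tau)\,O(\tau)\,d\tau\Big\rangle\le e^{2t\lambda}.\tag{11}
$$

Take $O=a\cdot b$, with all $|a_e|\le1/8$. In the Hermitian part, $\sigma_i^x$ is multiplied by $\cosh(fD_i)$, where $D_i=2\sum_{e\ni i}a_eb_e$. Since $|D_i|\le1$, we have $\cosh(fD_i)-1\le D_i^2\le16\sum_{e\ni i}a_e^2$, so we may take $\lambda=32\Gamma|a|^2$. Components with $|a_e|>1/8$ satisfy $a_eY_e\le2|a_e|\le16a_e^2$. This proves (10) when $\gamma(t)=\Gamma$.

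Otherwise put $M=M(t)$ and write $b=X+(b-X)$, where $X_e=M^{-1}\sum_{\omega_\mu\ge1/t}m_\mu x_{e\mu}$. For $O=a\cdot X$ the transformation only shifts the oscillator momenta, and (11) holds with $\lambda=|a|^2/2M$. The static perturbation $\pm a\cdot(b-X)/t$ only displaces the oscillators. Completing the square shows that it lowers $E_0$ by

$$
|a|^2\sum_{\omega_\mu\ge1/t}\frac{m_\mu}{2t^2M^2\omega_\mu^2}\le\frac{|a|^2}{2M}.
$$

Each of the two parts of $a\cdot Y$ therefore has an exponential moment of at most $e^{t|a|^2/M}$. The Cauchy–Schwarz inequality gives $\langle e^{a\cdot Y}\rangle\le e^{4t|a|^2/M}$, which completes the proof of (10).

We now come to the central estimate. There is an absolute constant $A$ such that, for every non-random set $S$ of at most $N$ bonds, every $t\ge1$ and every integer $k\ge1$,

$$
{\rm Prob}\Big\{|Y(t)|_S^2\ge A\Big(\frac Nt+vk\Big)\Big\}\le5e^{-k}.\tag{12}
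$$

Equation (9) controls only the mean of $|Y|_S^2$. A direct application of (10) would give $vN$, because $Y$ may point in any direction. Disorder, however, leaves only a few directions available in a given sample. In this respect (12) is a many-body relative of the Wegner and Minami estimates [14]. Like the arguments of Ref. [15], it rests on the convexity of $\Phi$.

For the proof, we may take $|S|=N$ and restrict $B$, $B'$ and $Y$ to $S$. Let $\Lambda=A(N/t+vk)$ with $A\ge1$. If $k\ge N$, then $|Y|^2\le4N<\Lambda$, so we assume $k<N$. Let $\Pi$ be a uniformly random $k\times N$ matrix with orthonormal rows, independent of everything else. For a fixed vector $a\neq0$ and $0<\theta<1$, Lemma 2.2 of Ref. [16] implies

$$
{\rm Prob}\{|\Pi a|^2\le\theta k|a|^2/N\}\le(e\theta)^{k/2},\qquad{\rm Prob}\{|\Pi a|^2\ge9k|a|^2/N\}\le e^{-2k}.\tag{13}
$$

Put $Z=\Pi B$ and $Z'=\Pi B'$. Let $\mathcal B$ be the event that $|Y|^2\ge\Lambda$ and $|Z|,|Z'|\le3\sqrt k$, and let $\rho=\langle1_{\mathcal B}\rangle$. Write $\mathbb E$ for the average over $J$ and $\Pi$. Since $|B|^2,|B'|^2\le N$, the probability in (12) is at most $\mathbb E\rho+2e^{-2k}$.

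For $y,y'\in\mathbb R^k$ consider the smoothed density

$$
F(y,y')=\Big\langle1_{\mathcal B}\;e^{-t|y-Z|^2/2-t|y'-Z'|^2/2}\Big\rangle,
$$

integrated with $d\nu=(t/2\pi)^{k/2}d^ky$ in each variable. Let $D$ be the ball $|y|\le5\sqrt k$. A centered Gaussian vector with variance $1/t\le1$ per component has length at most $2\sqrt k$ with probability at least $3/4$. Thus

$$
\rho\le2\int_{D\times D}F\,d\nu\,d\nu'.\tag{14}
$$

We shall show that $F$ is confined to a small volume, yet cannot be large there.

For the confinement, fix $\Pi$ and set $g=\Pi J_S$, where $J_S$ collects the couplings in $S$. This is a standard Gaussian vector, independent of the remaining components of $J$. Holding those fixed, $\Phi$ becomes a convex function $\varphi(g)$. Let $g_*(u)$ be the minimizer of $\varphi(\cdot)+|\cdot-u|^2/2$, known as the proximal point [17].

For any $h\in\mathbb R^k$ we have $-|y-Z|^2/2\le h\cdot(Z-y)+|h|^2/2$. Using this in both windows and applying (7), we bound $F$ by a product of two factors of the form

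$$
\exp t\big[\varphi(g+h)-\varphi(g)-h\cdot y+|h|^2/2\big].
$$

The square bracket equals $\Psi(g+h)-\Psi(g)$, where $\Psi=\varphi+|\cdot-g-y|^2/2$. Choose $g+h=g_*(g+y)$, the minimizer of $\Psi$. By strong convexity the bracket is then at most $-|h|^2/2$, so

$$
F(y,y')\le R(y)R(y'),\qquad R(y)=e^{-t|g-g_*(g+y)|^2/2}.\tag{15}
$$

Define $\mathcal V=\int_DR^{1/2}d\nu$. To average it over $g$, change variables from $(g,y)$ to $(g,u)$ with $u=g+y$. For $y\in D$ we have $|g|^2\ge|u|^2/2-25k$. Hence

$$
\mathbb E\mathcal V\le e^{25k/2}\;\mathbb E\!\int\frac{d^ku}{(2\pi)^{k/2}}\,e^{-|u|^2/4}\int d\nu(g)\,e^{-t|g-g_*(u)|^2/4}=2^ke^{25k/2}\le e^{14k}.\tag{16}
$$

The function $g_*$, which contains all the complexity of the sample, has dropped out.

To see that $F$ cannot be large, put $\mathcal K=\iint F^2\,d\nu\,d\nu'$ and introduce two independent replicas with the same couplings. Carrying out the Gaussian integrals, and using $\Pi Y=Z-Z'$, gives

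$$
\mathcal K\le\Big\langle1_{\{|Y^{(1)}|^2\ge\Lambda\}}\;e^{-t|\Pi(Y^{(1)}-Y^{(2)})|^2/8}\Big\rangle.
$$

Suppose that $|Y^{(1)}|^2\ge\Lambda$ and $|Y^{(1)}-Y^{(2)}|^2\le\Lambda/4$. Then $Y^{(2)}$ has a component of at least $\sqrt\Lambda/2$ along $Y^{(1)}$. By (10), this has probability at most $e^{-\Lambda/16v}\le e^{-Ak/16}$.

If instead $|Y^{(1)}-Y^{(2)}|^2>\Lambda/4\ge AN/4t$, we average over $\Pi$ using (13) with $\theta=A^{-1/2}$. Together the two cases give

$$
\mathbb E\mathcal K\le e^{-Ak/16}+(e/\sqrt A)^{k/2}+e^{-\sqrt A\,k/32}\le3e^{-61k},\tag{17}
$$

where the last step fixes the constant $A$.

Write $F=(F^2)^{1/3}(F^{1/2})^{2/3}$ in (14). Hölder's inequality and (15) give $\rho\le2\mathcal K^{1/3}\mathcal V^{4/3}$. Since $\rho\le1$, we have $\rho\le\rho^{3/5}$, and a second use of Hölder's inequality yields

$$
\mathbb E\rho\le2(\mathbb E\mathcal K)^{1/5}(\mathbb E\mathcal V)^{4/5}\le3e^{-k}.
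$$

This proves (12).

We next apply (12) to domain walls. We may assume that $\Delta$, and hence $\Gamma$, is below a small absolute constant, since otherwise (3) is trivial. From now until (21), $n$ and $t$ run over powers of two. Let $t_0$ be the power of two in $[\Gamma^{-2/5},2\Gamma^{-2/5})$, and define

$$
\eta(t)=v/t=64\,(1/t+\gamma(t)).
$$

This function is non-increasing and is at most 1 for $t\ge t_0$. It also satisfies

$$
\sum_{t_0\le t\le r^2}\eta(t)^{1/4}\le C\Delta.\tag{18}
$$

Call a *string* any path of $n$ distinct dual edges that starts within distance $3n$ of a given site, and identify it with the bonds it crosses. There are at most $Cn^23^n$ strings, and they all lie in a set of at most $Cn^2$ bonds. Let $P_n$ be the probability that $|b(0)-\langle b\rangle|^2\ge n$ on at least one string.

For $n<t_0$ a first moment suffices. Equations (8) and (9), with a window of length $\Gamma^{-1/2}$, give $[\langle(b_e-\langle b_e\rangle)^2\rangle]_{\rm av}\le18\sqrt\Gamma$. Markov's inequality then gives

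$$
P_n\le Cn\sqrt\Gamma.\tag{19}
$$

For $t_0\le n\le r$, let $t_1$ be the largest power of two not exceeding $n\,\eta(n)^{-1/4}$. Then $n\le t_1\le r^2$, because $1/n\le\eta(n)\le1$. Since $B(t)-B(2t)=Y(t)/2$,

$$
b(0)-\langle b\rangle=\big[b(0)-B(t_0)\big]+\frac12\sum_{t_0\le t<t_1}Y(t)+\big[B(t_1)-\langle b\rangle\big].\tag{20}
$$

We bound each of the three parts on all strings simultaneously.

On a given string, the squared norm of the first part is at most $16\mathcal N$. Here $\mathcal N$ counts the flips during $[0,t_0]$ of the at most $2n$ adjoining spins. By (8) with $\theta=1/(\Gamma t_0)$, the event $\mathcal N\ge n/256$ has probability at most $e^{2n}(2\Gamma^{3/5})^{n/256}$. For small $\Gamma$ this outweighs the number of strings. The first part therefore has norm below $\sqrt n/4$ on every string, except with probability $Ce^{-n}\le C\eta(n)^{1/4}$.

By (9) and Markov's inequality, the last part has norm below $\sqrt n/4$ on the union of all strings, except with probability $Cn/t_1\le C\eta(n)^{1/4}$.

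For the middle part we coarse-grain the strings, as is done for random-field contours [18], but with a width that depends on the time scale:

$$
w=\lceil t\,\eta(t)^{1/2}\rceil.
$$

For $t_0\le t<t_1$ we have $1\le t\,\eta(t)^{1/2}\le n$. Lift a string to the plane, tile the plane with squares of side $w$, and record the square occupied by every $w$-th vertex. Successive squares coincide or touch, so there are at most $e^{C_1n/w}$ possible records for some absolute constant $C_1$. The recorded squares and their neighbors, projected back to the torus, form a tube of at most $Cnw$ bonds that contains the string.

Apply (12) to each tube with $k=\lceil(C_1+1)n/w\rceil$. Except with probability $5e^{-n/w}$, every string then satisfies

$$
|Y(t)|^2\le C\left(\frac{nw}{t}+\frac{vn}{w}\right)\le Cn\,\eta(t)^{1/2}.
$$

By (18), the middle part of (20) has norm at most $C\Delta\sqrt n$, which is below $\sqrt n/2$. The three norms therefore add to less than $\sqrt n$.

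The exceptional probabilities obey $e^{-n/w}\le w/n\le2(t/n)\eta(t)^{1/2}$. Those with $n<t<t_1$ sum to at most $C\eta(n)^{1/4}$. Thus

$$
P_n\le C\eta(n)^{1/4}+C\sum_{t_0\le t\le n}\frac tn\,\eta(t)^{1/2}.
$$

Summing over $n$, and using (18) and (19), we obtain

$$
\sum_{n\le r}P_n\le Ct_0\sqrt\Gamma+C\Delta\le C\Delta.\tag{21}
$$

Finally, take two replicas at time zero and put $q_l=\sigma_l^{(1)}\sigma_l^{(2)}$. The left side of (3) equals $2\,{\rm Prob}\{q_i\ne q_j\}$. Let $r_0$ be the distance between $i$ and $j$, so that $r_0\le r$ and $r_0\le L$. The bonds across which $q$ changes sign form edge-disjoint simple loops on the dual lattice. If $q_i\ne q_j$, one of these loops, of length $\ell$, crosses a fixed shortest path from $i$ to $j$ an odd number of times.

If $\ell\ge r_0$, this loop passes within distance $r_0$ of $i$. If $\ell<r_0$, it is too short to wind around the torus, so it encloses $i$ or $j$ and passes within distance $\ell$ of that site. In either case it contains a string belonging to $i$ or $j$, whose length $n$ is the largest power of two not exceeding $\min(\ell,r_0)$.

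On this string $|b^{(1)}-b^{(2)}|=2\sqrt n$. At least one replica therefore has $|b(0)-\langle b\rangle|^2\ge n$ there. There are two sites and two replicas, so ${\rm Prob}\{q_i\ne q_j\}\le4\sum_{n\le r}P_n$. Equation (21) completes the proof of (3).

Spatial order also implies freezing in time. Consider $G(\tau)=\langle\sigma_i(0)\sigma_i(\tau)\rangle$, and let $U$ be a set of sites within distance $r$ of $i$. Define

$$
Q=\sum_{j\in U}\langle\sigma_i^z\sigma_j^z\rangle\,\sigma_j^z,\qquad W=\langle\sigma_i^zQ\rangle=\sum_{j\in U}\langle\sigma_i^z\sigma_j^z\rangle^2.
$$

Then $\|Q\|^2\le|U|W$, and the double commutator with $H$ gives $\langle Q(H-E_0)Q\rangle\le2\Gamma W$. Insert $1=e^{-\tau(H-E_0)/2}+(1-e^{-\tau(H-E_0)/2})$ into $\langle\sigma_i^zQ\rangle$. The Cauchy–Schwarz inequality and $(1-e^{-x/2})^2\le x/2$ give

$$
W\le\sqrt{G(\tau)|U|W}+\sqrt{\Gamma\tau W}.
$$

Since $W\le|U|$, we have $\sqrt{W/|U|}\ge W/|U|$. Averaging and using (3), we find

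$$
[G(\tau)]_{\rm av}^{1/2}\ge1-C\Delta-\sqrt{\Gamma\tau/|U|}.\tag{22}
$$

In the damped model we take $U$ to be the whole lattice. The Edwards–Anderson parameter, $q_{EA}=\lim_{\tau\to\infty}\liminf_{L\to\infty}[G(\tau)]_{\rm av}$, then tends to 1 as $\Gamma\to0$. In the same regime the linear susceptibility $2\int_0^\infty[G(\tau)]_{\rm av}\,d\tau$ is at least $cL^2/\Gamma$. In the undamped model, (22) shows that the spins of a sufficiently large sample stay frozen at least up to imaginary times $\exp(c\,\Gamma^{-1/4})$.

To summarize, Eq. (5) establishes a spin-glass phase at non-zero transverse field for a fully frustrated-at-random, nearest-neighbor model in two dimensions with weak damping. For the undamped model, Eq. (4) excludes the possibility that the transverse field acts as temperature is believed to act, destroying the order on a length that grows only as a power of $1/\Gamma$.

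We fall short of proving $\Gamma_c>0$ without damping. In that case $\eta(t)$ tends to the constant $64\Gamma$, so each doubling of the time scale contributes equally to (18). Any gain of a factor $(\ln t)^{4+\epsilon}$ in the term $t\gamma(t)$ of (10) would make the sum converge. The bath supplies such a gain, and it remains open whether the spins supply an equivalent one themselves. We have also not examined the damped model at large $\Gamma$, and our bounds do not determine the critical exponents.

---

[1] H. Rieger and A. P. Young, Phys. Rev. Lett. **72**, 4141 (1994).

[2] M. Guo, R. N. Bhatt and D. A. Huse, Phys. Rev. Lett. **72**, 4137 (1994).

[3] H. Rieger and A. P. Young, Phys. Rev. B **54**, 3328 (1996); M. Guo, R. N. Bhatt and D. A. Huse, *ibid.* **54**, 3336 (1996).

[4] L. Brodoloni and S. Pilati, Phys. Rev. E **110**, 065305 (2024).

[5] M. Bernaschi, I. González-Adalid Pemartín, V. Martín-Mayor and G. Parisi, Nature **631**, 749 (2024); L. Brodoloni, G. E. Astrakharchik, S. Giorgini and S. Pilati, arXiv:2602.20108.

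[6] W. L. McMillan, Phys. Rev. B **29**, 4026 (1984); A. J. Bray and M. A. Moore, J. Phys. C **17**, L463 (1984).

[7] M. J. Thill and D. A. Huse, Physica A **214**, 321 (1995).

[8] For bounded couplings see C. Manai and S. Warzel, arXiv:2608.23177. Unbounded couplings can be treated by comparison with the ferromagnet with couplings $|J_e|$, for which see M. Campanino, A. Klein and J. F. Perez, Commun. Math. Phys. **135**, 499 (1991), and A. Klein, Ann. Probab. **22**, 1227 (1994).

[9] H. Leschke, C. Manai, R. Ruder and S. Warzel, Phys. Rev. Lett. **127**, 207204 (2021).

[10] C. Yin and A. Lucas, arXiv:2603.13212.

[11] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987). In our notation the spectral density is $(\pi/2)\sum_\mu m_\mu\omega_\mu^3\,\delta(\omega-\omega_\mu)$.

[12] The bath ground states for $b_e=+1$ and $b_e=-1$ have overlap $\exp(-\sum_\mu m_\mu\omega_\mu)$. In the example given this is $1-O(\alpha)$, uniformly in $L$, because $s>1$. Super-Ohmic baths coupled to the spins of random ferromagnetic chains are studied by renormalization methods in G. Schehr and H. Rieger, arXiv:0711.2905, and J. A. Hoyos and T. Vojta, arXiv:1203.0698.

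[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973). When $O$ is linear in the oscillator coordinates, the transformation is well defined because the wave functions involved have Gaussian tails.

[14] F. Wegner, Z. Phys. B **44**, 9 (1981); N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[15] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); R. L. Greenblatt, M. Aizenman and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).

[16] S. Dasgupta and A. Gupta, Random Struct. Algorithms **22**, 60 (2003). The lemma bounds the probability that $|\Pi a|^2$ lies below (for $\theta<1$) or above (for $\theta>1$) the value $\theta k|a|^2/N$ by $\exp[\tfrac k2(1-\theta+\ln\theta)]$.

[17] G. J. Minty, Duke Math. J. **29**, 341 (1962); J.-J. Moreau, Bull. Soc. Math. France **93**, 273 (1965).

[18] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).
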